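\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Empty}[Theorem]{}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathscr{A}}
\newcommand{\calB}{\mathscr{B}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calF}{\mathscr{F}}
\newcommand{\calG}{\mathscr{G}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calK}{\mathscr{K}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\calM}{\mathscr{M}}
\newcommand{\calN}{\mathscr{N}}
\newcommand{\calQ}{\mathscr{Q}}
\newcommand{\calR}{\mathscr{R}}
\newcommand{\calW}{\mathscr{W}}
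\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\SBV}{\mathbf{SBV}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\cac}{\mathfrak{c}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hel}{\mathbin{\llcorner}}
\newcommand{\veps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{Hausdorff measures, the dual of BV, and Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The surjectivity of the canonical map $\bL_\infty\to\bL_1^*$ is known to be undecidable for certain Hausdorff measures. We prove in ZFC that if it holds for one non $\sigma$-finite Hausdorff measure of positive dimension on a complete separable metric space, then it holds for all Hausdorff measures on all Euclidean spaces. Likewise, the integral representations of the dual of $\SBV$ and of mass continuous cochains are equivalent to one another across all dimensions. All these statements follow from $\cov(\calM)=\cac$, and so does the representation of the dual of $\BV$ that Fusco and Spector derived from the Continuum Hypothesis. Conversely, each of them implies $\cov(\calM)=\cac$, unless the line is a union of fewer than $\cac$ Marczewski null sets.
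\end{abstract}

\maketitle
\tableofcontents

\section{Foreword}

Problem 7.4 of \cite{ARCATA} asks for a description of the dual of $\BV(\R^n)$. Under the Continuum Hypothesis several descriptions by integrals over $\R^n$ are available. {\sc F.J. Almgren} \cite{ALM} proved that mass continuous cochains on integral currents are given by bounded measurable differential forms. {\sc Th. De Pauw} \cite{DEP.98} represented the members of $\SBV(\R^n)^*$ in the form
\begin{equation}
\label{eq.sbv}
T(u)=\int gu\,d\calL^n+\int G_0\cdot\nabla u\,d\calL^n+\int G_1\cdot dD^ju\,,
\end{equation}
where $D^ju$ is the jump part of the derivative. {\sc N. Fusco} and {\sc D. Spector} \cite{FS} covered all of $\BV$ by adding a term for the Cantor part, drawn from work of {\sc R.D. Mauldin} \cite{MAU}. They left open whether the Continuum Hypothesis is needed.

Behind these results lies the surjectivity of
\[
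\Upsilon:\bL_\infty(X,\calA_\phi,\phi)\to\bL_1(X,\calA_\phi,\phi)^*,\qquad \Upsilon(g)(f)=\int gf\,d\phi\,,
\]
where $\phi$ is a Hausdorff measure and $\calA_\phi$ is the $\sigma$-algebra of $\phi$ measurable sets. Following \cite{DEP} we call $\phi$ {\it semilocalizable} when $\Upsilon$ is surjective. Here is what is known.
\begin{enumerate}
\item Under the Continuum Hypothesis every Borel regular outer measure on a Polish space is semilocalizable, \cite[2.5.10]{GMT} and \cite[5.4]{DEP}. The proof adapts to Martin's Axiom, compare \cite{PAN}.
\item If $\non(\calN)<\cov(\calN)$, where $\calN$ is the ideal of Lebesgue null sets, then $\calH^1$ on $\R^2$ is not semilocalizable, \cite{DEP.98}. In \cite{DEP} the same is shown for $\calH^{1/2}$ on $[0,1]$, for $\calH^d$ on the square of a $d$ dimensional Cantor set, and for $\calH^1$ on the product of a Cantor set with an interval. The proofs use the ``vertical-horizontal method'', attributed there to {\sc D.H. Fremlin}.
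\item In $\ZFC$, duality can be restored by replacing $X$ with a larger space, according to {\sc Ph. Bouafia} and {\sc Th. De Pauw} \cite{BDP.1,BDP.2}.
\end{enumerate}

Two questions remain when $X$ is kept fixed. Does each space and each dimension give rise to its own undecidable statement? And which set theoretic principle, in the wide gap between (1) and (2), is responsible for the duality?

Our answer to the first question is a theorem of $\ZFC$, \ref{thm.A}.

\begin{Theorem*}
Let $X$ be a complete separable metric space and $0<d<\infty$. If $\calH^d$ on $X$ is semilocalizable and not $\sigma$-finite, then $\calH^p$ on $Y$ is semilocalizable for every complete doubling metric space $Y$ and every $0<p<\infty$.
\end{Theorem*}

Thus all non $\sigma$-finite Hausdorff measures of positive dimension on closed subsets of Euclidean spaces stand or fall together. Hausdorff measures of different dimensions are not Borel isomorphic, by a theorem of {\sc A. M\'ath\'e} \cite{MATHE}, and we compare them by means of kernels instead of maps. Each point $y\in\R^n$ is spread out into a probability measure $P_y$ on $X$. We arrange that $\int P_y\,d\mu(y)$ has a density with respect to $\calH^d$ whenever $\mu$ has one with respect to $\calH^p$. No regularity of $X$ is required for this.

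Formula \eqref{eq.sbv} and Almgren's theorem involve only rectifiable sets, so they make sense as soon as the integrands are measurable on each such set. With that understanding, another kernel gives the following, \ref{thm.B}.

\begin{Theorem*}
The representation \eqref{eq.sbv} of $\SBV(\R^n)^*$ for any one $n\geq2$, and the representation of mass continuous $k$-cochains in $\R^n$ for any one pair $0<k<n$, are all equivalent in $\ZFC$. They follow from the semilocalizability of any one non $\sigma$-finite Hausdorff measure as above.
\end{Theorem*}

The answer to the second question involves Baire category rather than measure. The equality $\cov(\calM)=\cac$ says that $\R$ is not a union of fewer than continuum many meager sets; it is Martin's Axiom for countable partial orders. We let $s_0$ be the ideal of Marczewski null sets and $\frb$ the bounding number, \ref{cardinals}. The following sums up \ref{sufficient}, \ref{necessary} and \ref{thm.C}.

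\begin{Theorem*}
Consider the following statements.
\begin{enumerate}
\item[(a)] Every Borel regular outer measure on a Polish space is semilocalizable.
\item[(b)] Some non $\sigma$-finite Hausdorff measure of positive dimension on a complete separable metric space is semilocalizable.
\item[(c)] The dual of $\BV(\R^n)$ has the Fusco--Spector representation, for a given $n\geq2$.
\item[(d)] The dual of $\SBV(\R^n)$ has the representation \eqref{eq.sbv}, for a given $n\geq2$.
\end{enumerate}
Each of them follows from $\cov(\calM)=\cac$, and each of them implies
\[
\cov(s_0)\leq\cov(\calM)\qquad\text{and}\qquad\min\{\frb,\cov(\calN)\}\leq\cov(\calM)\,.
\]
In particular, if $\cov(s_0)=\cac$ then each of them is equivalent to $\cov(\calM)=\cac$.
\end{Theorem*}

Hence all four statements are true in the Cohen model and false in the Sacks model. They can fail even when every set of fewer than $\cac$ reals is Lebesgue null, in which case vertical and horizontal lines present no obstruction at all. Among the hypotheses stating that a cardinal of Cicho\'n's diagram equals $\cac$, ours is the weakest that suffices, \ref{optimal}. The equivalence with $\cov(\calM)=\cac$ does require a side hypothesis, \ref{side}.

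The link with category goes back to the theorem of {\sc A.W. Miller} \cite{MIL} and of {\sc T. Bartoszy\'nski} and {\sc S. Shelah} \cite{BS} that $\cov(\calM)$ is the least number of closed null sets whose union is not null. We use Miller's half as it stands. In place of the other half we need a statement about conditional measures, \ref{evasion}, which we then realize on the critical level sets of smooth functions.

\section{Preliminaries}

\begin{Empty}
Apart from Lebesgue, Hausdorff and outer measures, a {\bf measure} is a finite Borel measure on a Polish space. A {\bf carrier} of $\mu$ is a Borel set whose complement is $\mu$ null. In a metric space $X$, $|U|$ is the diameter of $U$ and $\bB(x,r)$ is a closed ball. We let $\calH^d_{(\delta)}(E)$ be the infimum of $\sum_i|U_i|^d$ over the countable covers of $E$ by sets of diameter at most $\delta$, and $\calH^d=\calH^d_X=\sup_\delta\calH^d_{(\delta)}$. Dimensions are always positive. In Section \ref{sec.rect}, $\calH^k$ is normalized to agree with area, and the notation concerning $\BV$ is that of \cite{AFP}.

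The set of binary words of length $n$ is $2^n$. The restriction of a sequence $z$ to its first $n$ terms is $z|n$, and $[s]\subset2^\N$ is the cylinder determined by a word $s$.
\end{Empty}

\begin{Empty}
\label{recall}
Semilocalizability of a measure space is defined in \cite[4.5]{DEP} by the existence of essential suprema modulo locally null sets. By \cite[4.6]{DEP} it is equivalent to the surjectivity of $\Upsilon$, which we take as the definition. Let $\phi$ be a Borel regular outer measure on a Polish space. By \cite[6.2]{DEP}, a set is $\phi$ measurable as soon as its intersection with each measurable set of finite measure is.
\end{Empty}

\begin{Empty}
\label{classical}
We use three classical results.
\begin{enumerate}
\item In a complete separable metric space, a Borel set of positive $\calH^d$ measure contains a compact set $K$ with $0<\calH^d(K)<\infty$, \cite{HOW}. Such $K$ carries a probability measure $\mu$ with $\mu(U)\leq C|U|^d$ for some $C$ and all Borel $U$, \cite[8.17]{MATTILA}.
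\item If $Y$ is doubling then $Y$, equipped with the square root of its metric, has a bi-Lipschitz embedding into some $\R^n$, \cite{ASS}.
\item Call a real function $f$ on a subset of a Euclidean space {\bf flat} if for every $N\geq1$ there is $C_N$ with $|f(t)-f(t')|\leq C_N|t-t'|^N$ for all $t,t'$. A flat function on a bounded set $E\subset\R$ extends to a $C^\infty$ function on $\R$ whose derivative vanishes on $E$. This is Whitney's theorem \cite{WHI} applied to the jet $(f,0,0,\ldots)$ on the closure of $E$.
\end{enumerate}
\end{Empty}

\begin{Empty}
\label{cardinals}
Let $\calM$ and $\calN$ be the ideals of meager and of Lebesgue null subsets of $\R$. A set $C\subset\R$ is {\bf Marczewski null} if each nonempty perfect set has a nonempty perfect subset disjoint from $C$. These sets form a $\sigma$-ideal $s_0$. For each of these ideals, $\cov$ is the least number of members covering $\R$, and $\non$ is the least cardinal of a set outside the ideal. These numbers do not change if $\R$ is replaced with $2^\N$. The cardinal $\frb$ is the least size of a subset of $\N^\N$ that is not eventually dominated by a single sequence. Our general reference is \cite{BJ}.

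By a theorem of Bartoszy\'nski \cite{BAR}, also stated in \cite[1.2]{BS}, there is a family of $\cov(\calM)$ sequences in $\N^\N$ such that every sequence is eventually different from one of them. Closing the family under finite modifications gives the following.

{\it If $J$ is countably infinite, there is $\calE\subset\N^J$ of cardinal $\cov(\calM)$ such that every $h\in\N^J$ differs at every point of $J$ from some member of $\calE$.}
\end{Empty}

\section{Separated Classes of Measures}

We restate semilocalizability in a form that can be moved from one space to another.

\begin{Empty}
\label{bands}
A class $\calC$ of measures on a Polish space $X$ is {\bf separated} if one can assign to each $\mu\in\calC$ a carrier $B_\mu$ in such a way that $B_\mu\cap B_\nu=\emptyset$ whenever $\mu\perp\nu$. Subclasses of a separated class are separated.

We call $\calC$ a {\bf band} if it contains every measure that is absolutely continuous with respect to a countable sum of members of $\calC$. In that case $\bL(\calC)$ is the Banach space of signed measures $\sigma$ with $|\sigma|\in\calC$. A {\bf basis} of $\calC$ is a maximal family $(\mu_i)_{i\in I}$ of nonzero, pairwise singular members of $\calC$. There are at most $\cac$ measures on $X$, so $\operatorname{card}I\leq\cac$. The Lebesgue decomposition and maximality show that each $\sigma\in\bL(\calC)$ is a norm convergent sum $\sum_if_i\mu_i$ with countably many nonzero terms.
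\end{Empty}

\begin{Proposition}
\label{criterion}
Let $\calC$ be a band with basis $(\mu_i)_{i\in I}$. The following are equivalent.
\begin{enumerate}
\item $\calC$ is separated.
\item The $\mu_i$ have pairwise disjoint carriers $G_i$.
\item For every $T\in\bL(\calC)^*$ there is a bounded $g:X\to\R$, which is $\mu$ measurable for all $\mu\in\calC$, such that $T(\sigma)=\int g\,d\sigma$ for all $\sigma\in\bL(\calC)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
$(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(1)$ Fix a refining sequence of finite Borel partitions generating the Borel $\sigma$-algebra, and let $Q_n(x)$ be the member of the $n$th partition containing $x$. Given $\mu=\sum_if_i\mu_i\in\calC$, let $B_\mu$ be the union, over the countably many $i$ with $f_i\mu_i\neq0$, of the sets
\[
G_i\cap\left\{x:\mu_i(Q_n(x))>0\text{ for all }n,\text{ and }\lim_n\frac{\mu_i(Q_n(x)\cap\{f_i>0\})}{\mu_i(Q_n(x))}=1\right\}.
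\]
It carries $\mu$ by the martingale convergence theorem. If $\nu=\sum_if_i'\mu_i$ is singular to $\mu$ then $\mu_i(\{f_i>0\}\cap\{f_i'>0\})=0$ for every $i$. The two corresponding quotients add up to at most $1$, whence $B_\mu\cap B_\nu=\emptyset$.

$(2)\Rightarrow(3)$ Choose Borel functions $g_i$, bounded by $\|T\|$, with $T(f\mu_i)=\int g_if\,d\mu_i$ for $f\in\bL_1(\mu_i)$. Put $g=g_i$ on $G_i$ and $g=0$ elsewhere. Each member of $\calC$ is carried by a countable union of sets $G_i$, on which $g$ is Borel. The conclusion follows by summation.

$(3)\Rightarrow(2)$ We use McShane's device, as in \cite[6.5]{DEP}. Choose distinct numbers $\tau_i\in[1,2]$ and apply (3) to $T(\sum_if_i\mu_i)=\sum_i\tau_i\int f_i\,d\mu_i$. Then $g=\tau_i$ holds $\mu_i$ almost everywhere, so $\{g=\tau_i\}$ contains a carrier of $\mu_i$.
\end{proof}

\begin{Empty}
\label{semiloc}
Let $\phi$ be a Borel regular outer measure on a Polish space. Let $\calC(\phi)$ be the band of measures that vanish on $\phi$ null Borel sets and have a carrier of $\sigma$-finite $\phi$ measure.

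{\it $\phi$ is semilocalizable if and only if $\calC(\phi)$ is separated.}

Indeed, $f\mapsto f\phi$ identifies $\bL_1(X,\calA_\phi,\phi)$ with $\bL(\calC(\phi))$ by the Radon--Nikod\'ym theorem. By Borel regularity and \ref{recall}, a function is $\phi$ measurable exactly when it is $\mu$ measurable for all $\mu\in\calC(\phi)$. Thus \ref{criterion}(3) expresses the surjectivity of $\Upsilon$.
\end{Empty}

\begin{Empty}
A {\bf kernel} from a Polish space $Z$ to a Polish space $X$ is a family $(P_z)_{z\in Z}$ of probability measures on $X$ such that $z\mapsto P_z(B)$ is Borel for each Borel $B$. We write $P\mu=\int P_z\,d\mu(z)$. The kernel is {\bf faithful} if there is a Borel map $\pi:X\to Z$ with $P_z(\pi^{-1}\{z\})=1$ for all $z$. These are the completely orthogonal kernels of \cite{MPW}.

Given classes $\calC$ on $Z$ and $\calD$ on $X$, we write $\calC\preccurlyeq\calD$ if some faithful kernel satisfies $P\mu\in\calD$ for all $\mu\in\calC$. Composing kernels shows that $\preccurlyeq$ is transitive.
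\end{Empty}

\begin{Lemma}
\label{transfer}
If $\calC\preccurlyeq\calD$ and $\calD$ is separated then $\calC$ is separated.
\end{Lemma}

\begin{proof}
For $\mu\in\calC$ the Borel set $\{z:P_z(B_{P\mu})=1\}$ carries $\mu$. If $B$ carries $\mu$ then $\pi^{-1}(B)$ carries $P\mu$, so $\mu\perp\nu$ implies $P\mu\perp P\nu$. In that case $B_{P\mu}$ and $B_{P\nu}$ are disjoint, and no $P_z$ gives measure $1$ to both.
\end{proof}

\section{Dilute Measures}

In this section $X$ is a complete separable metric space and $0<d<\infty$.

\begin{Empty}
For a measure $\rho$ on $X$ and $\delta>0$ we put
\[
\Theta_\delta(\rho)=\inf\{c>0:\rho(U)\leq c|U|^d\text{ for all Borel }U\text{ with }|U|\leq\delta\}\in[0,\infty]\,.
\]
We call $\rho$ {\bf dilute} if $\Theta_\delta(\rho)\to0$ as $\delta\to0$. A dilute measure has no atoms, and any measure with bounded density with respect to it is dilute.

The next lemma is a variant of the classical principle that a non $\sigma$-finite set remains large for some smaller gauge, see \cite{ROG}.
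\end{Empty}

\begin{Lemma}
\label{dilute}
If $\calH^d_X$ is not $\sigma$-finite then some compact, totally disconnected $A\subset X$ carries a dilute probability measure.
\end{Lemma}

\begin{proof}
By \ref{classical}(1) and transfinite induction there is an uncountable disjointed family $\calK$ of compact sets of finite positive measure. Each $K\in\calK$ carries a probability measure $\mu_K$ with $\mu_K(U)\leq C_K|U|^d$. Passing to an uncountable subfamily we may assume that $C_K\leq C$. The Hausdorff metric on compact sets is separable, so after discarding countably many members we may assume that $\calK$ has no isolated point.

We can therefore choose inductively $K_t\in\calK$ for $t\in2^n$, and $r_n>0$, as follows. The sets $K_t$, $t\in2^n$, are distinct and at mutual distance greater than $4r_n$. The sets $K_{t0}$ and $K_{t1}$ are within Hausdorff distance $r_n/2$ of $K_t$, and $r_{n+1}\leq r_n/2$. If $u$ extends $t\in2^n$ then $K_u$ lies in the $r_n$-neighborhood of $K_t$. In particular $\bigcup_tK_t$ is totally bounded, and a subsequence of the measures $\rho_m=2^{-m}\sum_{u\in2^m}\mu_{K_u}$ converges weakly to a probability measure $\rho$.

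Let $V$ be open with $|V|\leq2r_n$, and let $m\geq n$. The words $u\in2^m$ such that $K_u$ meets $V$ all have the same restriction $u|n$. Hence $\rho_m(V)\leq2^{-n}C|V|^d$, and the same bound holds for $\rho(V)$. Approximating an arbitrary set by its open neighborhoods we obtain $\Theta_{r_n}(\rho)\leq2^{-n}C$.

Finally, $X$ has a countable base of open balls with $\rho$ null boundaries. Take a compact set $A$ of positive measure avoiding these boundaries, and normalize $\rho\hel A$.
\end{proof}

The following lemma is the main step towards universality. It concentrates a dilute measure until its density reaches a prescribed level $1/w$, hardly changing it at large scales and leaving it dilute.

\begin{Lemma}
\label{concentration}
Let $\rho$ be a dilute measure of mass at most $1$, carried by a compact set $F$. Let $\calQ$ be a finite Borel partition of $F$ and let $w,\delta,\veps>0$. There is a dilute measure $\rho'$, carried by a compact set $F'\subset F$, such that:
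\begin{enumerate}
\item $\rho'(Q)\leq\rho(Q)$ for every $Q\in\calQ$;
\item $\rho'(X)\geq\rho(X)-10^dw\,\Theta_{10\delta}(\rho)-\veps$;
\item $\Theta_\delta(\rho')\leq3/w$;
\item $\calH^d_{(\delta)}(F')\leq w$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a compact $G\subset F$ with $\rho(G)>0$ put $\nu_G=|G|^d\rho(G)^{-1}\,\rho\hel G$, a measure of mass $|G|^d>0$. Call $G$ {\it balanced} if $|G|\leq\delta$ and $\nu_G(U)\leq2|U|^d$ for all Borel $U$.

Every Borel $E\subset F$ with $\rho(E)>0$ contains balanced sets of arbitrarily small diameter. To see this, first replace $E$ with a compact subset of positive measure and small diameter. Then
\[
t=\sup\{\rho(G)/|G|^d:G\subset E\text{ compact},\ |G|>0\}
\]
is positive and finite. If $G\subset E$ achieves at least $t/2$ then $\nu_G(U)\leq(2/t)\rho(G\cap\overline U)\leq2|U|^d$.

Call a disjointed family $\calG$ of balanced sets {\it admissible} if $\nu=\sum_{G\in\calG}\nu_G$ satisfies
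\[
\nu(Q)\leq w\rho(Q)\text{ for all }Q\in\calQ\,,\qquad\Theta_\delta(\nu)\leq3\,.
\]
A family is admissible as soon as all its finite subfamilies are. By Zorn's Lemma there is a maximal admissible family $\calG$. It is countable, because its members are disjoint and have positive $\rho$ measure. Define
\[
S=\{x:\nu(\bB(x,r))\geq r^d\text{ for some }0<r\leq\delta\}\,.
\]
Taking $r=|G|$ shows that $S$ contains every $G\in\calG$. The $5r$ covering theorem gives countably many disjoint balls $\bB(x_i,r_i)$, with $r_i\leq\delta$ and $\nu(\bB(x_i,r_i))\geq r_i^d$, such that $S\subset S'=\bigcup_i\bB(x_i,5r_i)$. Since $\nu(X)\leq w$,
\begin{equation}
\label{eq.saturated}
\rho(S')\leq\Theta_{10\delta}(\rho)\sum_i(10r_i)^d\leq10^dw\,\Theta_{10\delta}(\rho)\,.
\end{equation}

We claim that $\nu(Q)\geq w\rho(Q\setminus S')$ for every $Q\in\calQ$. If not, there is a balanced $G\subset Q\setminus S'$ with $|G|^d\leq w\rho(Q)-\nu(Q)$. It is disjoint from the members of $\calG$. If a Borel set $U$ with $|U|\leq\delta$ meets $G$, then it contains a point outside $S$, so $\nu(U)\leq|U|^d$ and $(\nu+\nu_G)(U)\leq3|U|^d$. If $U$ misses $G$ then $(\nu+\nu_G)(U)=\nu(U)$. Hence $\calG\cup\{G\}$ is admissible, contradicting maximality.

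By the claim, $\nu(X)\geq w(\rho(X)-\rho(S'))$. Choose a finite $\calG'\subset\calG$ with $\sum_{G\in\calG'}|G|^d\geq\nu(X)-w\veps$, and put
\[
F'=\bigcup\calG'\,,\qquad\rho'=w^{-1}\sum_{G\in\calG'}\nu_G\,.
\]
The measure $\rho'$ has bounded density with respect to $\rho$, so it is dilute. Admissibility gives (1) and (3), and \eqref{eq.saturated} gives (2). The cover $\calG'$ of $F'$ gives (4).
\end{proof}

\section{Universality of Non $\sigma$-Finite Hausdorff Measures}

\begin{Empty}
A {\bf weight} is any function $w$ from finite binary words to $(0,\infty)$. We let $\calC_w$ be the class of measures $\mu$ on $2^\N$ such that
\[
0<\limsup_n\frac{\mu[z|n]}{w(z|n)}<\infty\quad\text{for $\mu$ almost every }z\,.
\]
\end{Empty}

\begin{Theorem}
\label{universal}
Let $X$ be a complete separable metric space such that $\calH^d_X$ is not $\sigma$-finite. Then $\calC_w\preccurlyeq\calC(\calH^d_X)$ for every weight $w$.
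\end{Theorem}

\begin{proof}
Let $A$ and $\rho_\emptyset$ be the set and the measure provided by \ref{dilute}, and put $X_\emptyset=A$. We construct dilute measures $\rho_s$ carried by compact sets $X_s\subset A$, and numbers $\eta_n$ decreasing to $0$. We also construct finite partitions $\calQ_n$ of $A$ into relatively clopen sets of diameter at most $\eta_n$, each partition refining the previous one. For $s\in2^n$ and $j\in\{0,1\}$ we require:
\begin{enumerate}
\item[(a)] $X_{s0}$ and $X_{s1}$ are disjoint subsets of $X_s$, and the sets $X_t$, $t\in2^n$, are at mutual distance greater than $\eta_n$;
\item[(b)] $\rho_{sj}(Q)\leq\rho_s(Q)$ for $Q\in\calQ_n$, and $\rho_{sj}(A)\geq\rho_s(A)-2^{-n-2}$;
\item[(c)] $\Theta_{3\eta_n}(\rho_{sj})\leq3/w(sj)$;
\item[(d)] $\calH^d_{(3\eta_n)}(X_{sj})\leq w(sj)$.
\end{enumerate}

Suppose $\rho_s$ and $X_s$ are defined for $s\in2^n$, and put $\veps=2^{-n-2}/3$. Choose $\eta_n<2^{-n}$ smaller than all earlier ones and than the mutual distances of the $X_s$. Since the $\rho_s$ are dilute we may also require
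\[
2\cdot10^dw(sj)\,\Theta_{30\eta_n}(\rho_s)\leq\veps\quad\text{for all }s\in2^n,\ j\in\{0,1\}\,.
\]
Then choose $\calQ_n$. As $\rho_s$ has no atoms, each $X_s\cap Q$ splits into two Borel sets of equal $\rho_s$ measure. Inner regularity yields disjoint compact sets $F_0,F_1\subset X_s$ such that $2\rho_s(F_j\cap Q)\leq\rho_s(Q)$ for $Q\in\calQ_n$, and $2\rho_s(F_j)\geq\rho_s(A)-\veps$. Apply \ref{concentration} to the measure $2\rho_s\hel F_j$ and the trace of $\calQ_n$ on $F_j$, with the parameters $w(sj)$, $3\eta_n$ and $\veps$. This gives $\rho_{sj}$ and $X_{sj}$ satisfying (a)--(d).

We now define the kernel. Let $z\in2^\N$. A clopen subset $C$ of $A$ is a union of members of $\calQ_n$ for all large $n$, so $\rho_{z|n}(C)$ is eventually nonincreasing by (b). Therefore $\rho_{z|n}$ converges weakly to a measure $\rho_z$ carried by $\bigcap_nX_{z|n}$, and
\begin{equation}
\label{eq.limit}
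\tfrac12\leq\rho_z(A)\leq1\,,\qquad\rho_z(Q)\leq\rho_{z|n}(Q)\text{ for all }Q\in\calQ_n\,.
\end{equation}
The function $z\mapsto\rho_z(C)$ is Borel for clopen $C$, hence for all Borel $C$. Thus $P_z=\rho_z/\rho_z(A)$ is a kernel. On the compact set $X'=\bigcap_n\bigcup_{s\in2^n}X_s$ put $\pi(x)=z$ when $x\in\bigcap_nX_{z|n}$. This map is continuous, and extending it by a constant shows that $P$ is faithful.

Let $\mu\in\calC_w$. We first show that $P\mu$ has a carrier of $\sigma$-finite measure. For $k\geq1$ put
\[
E_k=\{z:\limsup\nolimits_n\mu[z|n]/w(z|n)>1/k\}\,.
\]
Given $m$, consider the minimal words $s$ among those of length greater than $m$ that satisfy $w(s)<k\mu[s]$. Their cylinders are disjoint and cover $E_k$. By (d),
\[
\calH^d_{(3\eta_m)}(X'\cap\pi^{-1}(E_k))\leq\sum_sw(s)\leq k\mu(2^\N)\,.
\]
Letting $m\to\infty$ we see that $X'\cap\pi^{-1}(E_k)$ has finite $\calH^d$ measure. The union of these sets carries $P\mu$.

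It remains to show that $P\mu$ vanishes on $\calH^d$ null sets. Let $\mu_k$ be the restriction of $\mu$ to $\{z:\mu[z|n]\leq kw(z|n)\text{ for all }n\}$. Then $\mu_k$ increases to $\mu$, and $\mu_k[s]\leq kw(s)$ for every word $s$. Let $0<r\leq\eta_0$ and let $U\subset A$ be Borel with $|U|\leq r$. Choose $n$ with $\eta_{n+1}<r\leq\eta_n$. By (a) there is $s\in2^n$ such that $P_z(U)=0$ for all $z\notin[s]$. The union $U'$ of the members of $\calQ_{n+1}$ that meet $U$ has diameter at most $3r\leq3\eta_n$. For $z\in[sj]$ it follows from \eqref{eq.limit} and (c) that
\[
P_z(U)\leq2\rho_{sj}(U')\leq\frac{6(3r)^d}{w(sj)}\,.
\]
Integrating over $[s0]$ and $[s1]$ gives $P\mu_k(U)\leq12k(3r)^d$. Hence $P\mu_k\leq12k\,3^d\,\calH^d$ on Borel sets, and we conclude by letting $k\to\infty$.
\end{proof}

\begin{Empty}[Dyadic coding]
\label{coding}
Enumerate as $I_0,I_1,\ldots$ the half-open unit lattice cubes of $\R^n$. For $y\in I_a$, let $\iota_n(y)\in2^\N$ be the word $1^a0$ followed by the interleaved binary digits of the fractional parts of the coordinates of $y$. Expansions that end in ones are not used. Then $\iota_n$ is a Borel injection, so it has a Borel left inverse. The words $1^a0u$ with $u\in2^{nj}$ correspond to the half-open dyadic cubes of side $2^{-j}$. Given $p>0$, put $w=2^{-jp}$ on these words and $w=1$ on all others.

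{\it The kernel $y\mapsto\delta_{\iota_n(y)}$ shows that $\calC(\calH^p_{\R^n})\preccurlyeq\calC_w$.}

Let $\mu\in\calC(\calH^p_{\R^n})$, and let $D_j(y)$ be the dyadic cube of side $2^{-j}$ containing $y$. Since $\mu$ has no atoms, we must check that $\theta(y)=\limsup_j2^{jp}\mu(D_j(y))$ is positive and finite $\mu$ almost everywhere. The set $\{\theta>k\}$ is covered by arbitrarily small disjoint dyadic cubes $D$ with $|D|^p\leq n^{p/2}\mu(D)/k$. Hence $\{\theta=\infty\}$ is $\calH^p$ null, and so $\mu$ null.

Next let $E\subset\{\theta=0\}$ be Borel with $\calH^p(E)<\infty$, and let $\veps>0$. Let $E_m$ consist of those $y\in E$ with $\mu(D_j(y))\leq\veps2^{-jp}$ for all $j\geq m$. A Borel set $U$ with $2^{-j-1}<|U|\leq2^{-j}$ meets at most $2^n$ dyadic cubes of side $2^{-j}$. If $j\geq m$ this gives $\mu(E_m\cap U)\leq2^{n+p}\veps|U|^p$. Thus $\mu(E_m)\leq2^{n+p}\veps\calH^p(E)$. Letting $m\to\infty$ and then $\veps\to0$ we get $\mu(E)=0$. As $\mu$ has a carrier of $\sigma$-finite measure, $\mu\{\theta=0\}=0$.
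\end{Empty}

\begin{Theorem}
\label{thm.A}
Let $X$ be a complete separable metric space such that $\calH^d_X$ is not $\sigma$-finite. Let $Y$ be a complete doubling metric space and $0<p<\infty$. Then $\calC(\calH^p_Y)\preccurlyeq\calC(\calH^d_X)$. Consequently, if $\calH^d_X$ is semilocalizable then so is $\calH^p_Y$.
\end{Theorem}

\begin{proof}
By \ref{classical}(2), $Y$ is homeomorphic to a closed subset of some $\R^n$, by a map under which $\calH^p_Y$ and $\calH^{2p}_{\R^n}$ are comparable. Together with \ref{coding} and \ref{universal} this gives
\[
\calC(\calH^p_Y)\preccurlyeq\calC(\calH^{2p}_{\R^n})\preccurlyeq\calC_w\preccurlyeq\calC(\calH^d_X)\,.
\]
The last assertion follows from \ref{semiloc} and \ref{transfer}.
\end{proof}

The same kernel decides the case of the Borel $\sigma$-algebra $\calB(X)$ in $\ZFC$. This answers (Q1) of \cite[11.2]{DEP}.

\begin{Corollary}
Let $X$ be a complete separable metric space. The measure space $(X,\calB(X),\calH^d)$ is semilocalizable if and only if it is $\sigma$-finite.
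\end{Corollary}

\begin{proof}
The $\sigma$-finite case is classical. Otherwise let $P$ be given by \ref{thm.A} for $\calH^1_{\R^2}$. Let $v_s$ and $h_t$ be the length measures on $\{s\}\times[0,1]$ and $[0,1]\times\{t\}$, for $s,t\in[0,1]$. The measures $Pv_s$ and $Ph_t$ are pairwise singular. Let $T(\sigma)$ be the sum over $s$ of the signed masses of the absolutely continuous parts of $\sigma$ with respect to $Pv_s$. This is a bounded functional on $\bL(\calC(\calH^d_X))$. A bounded Borel function $g$ representing it would satisfy $\int g\,dPv_s=1$ and $\int g\,dPh_t=0$ for all $s,t$. That is impossible, since $\int_0^1Pv_s\,ds=\int_0^1Ph_t\,dt$.
\end{proof}

\section{Rectifiable Measures and the Dual of SBV}
\label{sec.rect}

\begin{Empty}
For integers $0<k<n$, let $\calR_{k,n}\subset\calC(\calH^k_{\R^n})$ be the band of those members that are carried by countably many $k$ dimensional $C^1$ submanifolds. A function is {\bf $k$-measurable} if it is $\mu$ measurable for every $\mu\in\calR_{k,n}$. Every $\calH^k$ measurable function is $k$-measurable. We consider the following statements.
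\begin{enumerate}
\item[$(\mathsf S_n)$] Every $T\in\SBV(\R^n)^*$ has the form \eqref{eq.sbv}, with $g$ and $G_0$ bounded and Lebesgue measurable, and $G_1$ bounded and $(n-1)$-measurable.
\item[$(\mathsf A_{k,n})$] Let $L$ be an additive real function on the $k$ dimensional integral currents in $\R^n$, with $|L|$ bounded by a multiple of the mass. Then $L(R)=\int\langle\omega,\vec R\rangle\,d\|R\|$ for some bounded $k$-measurable $k$-form $\omega$ and all $R$.
\end{enumerate}

For $f\in C^\infty(\R)$ put $\Gamma_f=\{(t,f(t)):f'(t)=0\}$. Let $\calF\subset\calR_{1,2}$ be the band of those members that are carried by countably many sets $\Gamma_f$. A measure with such a carrier belongs to $\calF$ exactly when its first marginal is absolutely continuous.
\end{Empty}

\begin{Proposition}
\label{rect.universal}
$\calR_{k,n}\preccurlyeq\calF$ for all $0<k<n$.
\end{Proposition}

\begin{proof}
For $m\geq1$ and $l\geq0$, let $W^m_l$ be the set of $y\in\R^m$ such that, for every $j\geq l$, the dyadic cube $D_j(y)$ contains the open ball of center $y$ and radius $4^{-j}$. By the Borel--Cantelli Lemma, $\bigcup_lW^m_l$ has full Lebesgue measure. Now put $m=kn+n+k$ and define Borel injections $\kappa:\R^m\to[0,1]$ and $\chi:\R^n\to[0,2]$ by
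\[
\kappa(y)=\sum_{j\geq0}\iota_m(y)(j)\,2^{-j-1}\,,\qquad\chi(y)=\sum_{j\geq0}\iota_n(y)(j)\,3^{-j^2}\,.
\]
They have the following properties.
\begin{enumerate}
\item[(a)] $\kappa$ maps Lebesgue measure on each unit cube $I_a$ to a multiple of Lebesgue measure on an interval.
\item[(b)] $\kappa^{-1}$ is H\"older continuous, of exponent $1/(2m)$, on each set $\kappa(I_a)\cap W^1_l$. Indeed, two points of this set at distance less than $4^{-j}$, $j\geq l$, share their first $j$ binary digits.
\item[(c)] $\chi$ is flat on each $W^n_l$. Indeed, on this set $|y-y'|<4^{-j}$ with $j\geq l$ implies $|\chi(y)-\chi(y')|\leq2\cdot3^{-j^2}$.
\end{enumerate}

Let $A$ be a random $k\times n$ matrix and $u$ a random vector of $\R^n$, all entries being independent and uniform in $[0,1]$. For $x\in\R^n$ let $P_x$ be the law of
\[
\big(\kappa(A,u,Ax),\ \chi(x+u)\big)\in\R^2\,.
\]
The first coordinate determines $u$ and the second determines $x+u$, so $P$ is a faithful kernel.

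It suffices to show that $P\mu\in\calF$ when $\mu\in\calR_{k,n}$ is a probability measure carried by one submanifold $M$. Let $x$ have law $\mu$ and be independent of $(A,u)$. Consider
\[
\Xi:\R^{k\times n}\times\R^n\times M\to\R^m:(A,u,x)\mapsto(A,u,Ax)\,.
\]
This is a $C^1$ map between manifolds of the same dimension. Its differential is invertible when $A$ is injective on the tangent space of $M$ at $x$, which is the case almost everywhere. Hence almost all of its domain is covered by countably many open sets $O$ on which $\Xi$ is bi-Lipschitz. It follows that the law of $\Xi$ is absolutely continuous. By (a), so is the first marginal of $P\mu$. The law of $x+u$ is absolutely continuous too.

Consequently, almost surely one of the countably many events
\[
(A,u,x)\in O\,,\qquad\kappa(A,u,Ax)\in\kappa(I_a)\cap W^1_l\,,\qquad x+u\in W^n_l
\]
occurs, each event being the conjunction of these three conditions for some $O,a,l$. On such an event $x+u$ is a Lipschitz function of $\Xi$. By (b) and (c), $\chi(x+u)$ is then a flat function of $\kappa(\Xi)$. By \ref{classical}(3), $P\mu$ is carried by countably many sets $\Gamma_f$.
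\end{proof}

\begin{Theorem}
\label{thm.B}
For all $0<k<n$, each of $(\mathsf S_n)$ and $(\mathsf A_{k,n})$ is equivalent to $\calF$ being separated. These conditions hold if $\calH^d_X$ is semilocalizable and not $\sigma$-finite, for some complete separable metric space $X$ and some $d>0$.
\end{Theorem}

\begin{proof}
The last assertion follows from \ref{thm.A} and \ref{semiloc}, since $\calF\subset\calC(\calH^1_{\R^2})$.

Assume that $\calF$ is separated. By \ref{rect.universal} and \ref{transfer} every $\calR_{k,n}$ is separated, so \ref{criterion}(3) describes the dual of $\bL(\calR_{k,n})$. The map $u\mapsto(u,\nabla u,D^ju)$ embeds $\SBV(\R^n)$ isomorphically into $\bL_1(\calL^n)^{1+n}\times\bL(\calR_{n-1,n})^n$, and $(\mathsf S_n)$ follows from the Hahn--Banach theorem. Similarly, $R\mapsto\vec R\,\|R\|$ identifies the integral currents with an additive subgroup of a finite power of $\bL(\calR_{k,n})$, the norm being comparable to the mass. A function $L$ as in $(\mathsf A_{k,n})$ extends, with the same bound, to the rational span of this subgroup. By continuity it extends to a linear functional on the closure of that span, and then to the whole space by the Hahn--Banach theorem. This gives $(\mathsf A_{k,n})$.

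For the converses, put $k=n-1$ in the case of $(\mathsf S_n)$. By inner regularity $\calF$ has a basis of the form $\mu_i=\calH^1\hel\{(t,f_i(t)):t\in E_i\}$, where $f_i\in C^\infty(\R)$ and $E_i\subset\{f_i'=0\}$ is compact. Choose distinct $\tau_i\in[1,2]$ and define
\[
\Sigma_i=\{(t,v,f_i(t),0):t\in\R,\ v\in\R^{k-1}\}\subset\R\times\R^{k-1}\times\R\times\R^{n-k-1}\,.
\]
Let $M_i$ be the part of $\Sigma_i$ where $t\in E_i$ and $v\in[0,1]^{k-1}$. At points of $M_i$ the tangent space of $\Sigma_i$ is spanned by $e_1,\ldots,e_k$. Distinct sets $M_i$ intersect in $\calH^k$ null sets. On $\Sigma_i$ put $\theta_i=\sum_{i'}\tau_{i'}\ind_{M_{i'}}$, the sum being over the countably many $i'$ with $\calH^k(M_{i'}\cap\Sigma_i)>0$. Then $\theta_i\leq2$ almost everywhere on $\Sigma_i$, and $\theta_i=\tau_i$ almost everywhere on $M_i$.

It is enough to find a function $\Phi:\R^n\to\R$ such that, for every $i$,
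\begin{equation}
\label{eq.label}
\Phi=\tau_i\quad\text{$\calH^k$ almost everywhere on }M_i\,.
\end{equation}
Indeed, the sets $\{(t,c):\Phi(t,v,c,0)=\tau_i\text{ for almost every }v\in[0,1]^{k-1}\}$ are then disjoint. By Fubini's Theorem they contain carriers of the $\mu_i$, and \ref{criterion} applies.

If $(\mathsf A_{k,n})$ holds, apply it to
\[
L(R)=\sum_i\tau_i\int_{M_i}\langle dx_1\wedge\dots\wedge dx_k,\vec R\rangle\,d\|R\|\,.
\]
Take for $R$ the part of $\Sigma_i$ above a cube of $\R^k$, and let the cube shrink. Lebesgue's differentiation theorem shows that $\Phi=\langle\omega,e_1\wedge\dots\wedge e_k\rangle$ satisfies \eqref{eq.label}.

If $(\mathsf S_n)$ holds, apply it to $T(u)=\sum_i\tau_i\,e_n\cdot D^ju(M_i)$. Let $\ell(u)$ be the sum of the first two integrals in \eqref{eq.sbv}. We account for $\ell$ by a blow-up, as one does for normal traces of bounded vector fields. Fix $\zeta\in C^1_c(\R^n)$ whose integral over $\{y_n=0\}$ is $1$. Put $\zeta_{x,r}(y)=r^{1-n}\zeta((y-x)/r)$ and $H_x=\{y:y_n>x_n\}$, and define
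\[
\Phi(x)=G_1(x)\cdot e_n+\limsup_{r\to0^+}\ell(\zeta_{x,r}\ind_{H_x})\,.
\]
Let $U_i$ be the region above $\Sigma_i$ and let $\mathbf n$ be the upward unit normal of $\Sigma_i$. For $u=\zeta_{x,r}\ind_{U_i}$ formula \eqref{eq.sbv} reads
\[
\ell(\zeta_{x,r}\ind_{U_i})=\int_{\Sigma_i}\zeta_{x,r}\,(\theta_ie_n-G_1)\cdot\mathbf n\,d\calH^{n-1}\,.
\]
For almost every $x\in M_i$ the right hand side tends to $\tau_i-G_1(x)\cdot e_n$ as $r\to0^+$. For $x\in M_i$, the symmetric difference of $U_i$ and $H_x$ meets the support of $\zeta_{x,r}$ in a set of volume $o(r^n)$, while $|\zeta_{x,r}|+|\nabla\zeta_{x,r}|=O(r^{-n})$. Therefore $\ell(\zeta_{x,r}\ind_{U_i})-\ell(\zeta_{x,r}\ind_{H_x})\to0$, and \eqref{eq.label} follows.
\end{proof}

\section{A Sufficient Condition}

The first lemma is due to Miller \cite{MIL}. We recall the proof because it will be used again in \ref{side}.

\begin{Lemma}
\label{miller}
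Let $\mu$ be a measure on a Polish space. The union of fewer than $\cov(\calM)$ compact $\mu$ null sets is contained in a $\mu$ null Borel set.
\end{Lemma}

\begin{proof}
Fix a countable base. For each $j$, enumerate as $(U_{j,i})_{i\in\N}$ the finite unions of basic open sets that have measure less than $2^{-j}$. For a compact null set $K$, let $h_K(j)$ be the least $i$ with $K\subset U_{j,i}$. The sequences $z\in\N^\N$ that agree infinitely often with $h_K$ form a comeager set. Hence a single $z$ does so for all the given $K$. They are then contained in the null set $\bigcap_m\bigcup_{j\geq m}U_{j,z(j)}$.
\end{proof}

For a bounded function $\psi$ defined on Borel sets, the {\bf Kolmogorov--Burkill integral} $(K)\!\int\psi\,d\sigma$ is the limit of $\sum_{B\in\calD}\psi(B)\sigma(B)$ along the finite Borel partitions $\calD$, directed by refinement. The conclusion of \cite[1.1]{FS} for $\R^n$ is the following statement, in which $D^cu$ is the Cantor part of $Du$.
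\begin{enumerate}
\item[$(\mathsf{FS}_n)$] Every $T\in\BV(\R^n)^*$ is the sum of the right hand side of \eqref{eq.sbv} and of $(K)\!\int\Psi\cdot dD^cu$. Here $g$ and $G_0$ are bounded and Lebesgue measurable, $G_1$ is bounded and $\calH^{n-1}$ measurable, and $\Psi:\calB(\R^n)\to\R^n$ is bounded.
\end{enumerate}

\begin{Theorem}[$\ZFC+\cov(\calM)=\cac$]
\label{sufficient}
Let $X$ be a Polish space.
\begin{enumerate}
\item Every Borel regular outer measure $\phi$ on $X$ is semilocalizable.
\item For every bounded linear functional $T$ on the space of signed measures on $X$, there is a bounded $\psi:\calB(X)\to\R$ such that $T(\sigma)=(K)\!\int\psi\,d\sigma$ for all $\sigma$.
\item $(\mathsf{FS}_n)$ holds for every $n\geq2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Every measurable set of finite positive measure contains a compact set of positive measure. Hence $\calC(\phi)$ has a basis $\mu_\alpha=\phi\hel K_\alpha$, indexed by a cardinal at most $\cac$, with each $K_\alpha$ compact. For $\beta<\alpha$ the set $K_\alpha\cap K_\beta$ is compact and $\mu_\alpha$ null. By \ref{miller}, all these sets lie in one $\mu_\alpha$ null Borel set $N_\alpha$. The sets $K_\alpha\setminus N_\alpha$ are disjoint carriers of the $\mu_\alpha$, and we apply \ref{criterion} and \ref{semiloc}.

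(2) Let $(\mu_\alpha)$ be a basis of the band of all measures, again indexed by a cardinal at most $\cac$. For $\beta<\alpha$, the measure $\mu_\beta$ is carried by countably many compact $\mu_\alpha$ null sets. By \ref{miller}, $\mu_\alpha$ has a carrier $B_\alpha$ with $\mu_\beta(B_\alpha)=0$ for all $\beta<\alpha$.

From here we follow Mauldin \cite{MAU}. For a Borel set $B$ there is at most one $\alpha$ with $B\subset B_\alpha$ and $\mu_\alpha(B)>0$. Put $\psi(B)=T(\mu_\alpha\hel B)/\mu_\alpha(B)$ if there is one, and $\psi(B)=0$ otherwise. The functionals $T_\calD(\sigma)=\sum_{B\in\calD}\psi(B)\sigma(B)$ have norm at most $\|T\|$. If $\sigma=\mu_\alpha\hel E$ with $E\subset B_\alpha$, then $T_\calD(\sigma)=T(\sigma)$ whenever $\calD$ refines $\{E,X\setminus E\}$. Such $\sigma$ span a dense subspace by \ref{bands}, so $T_\calD\to T$ pointwise.

(3) The map $u\mapsto(u,\nabla u,D^ju,D^cu)$ embeds $\BV(\R^n)$ isomorphically into a finite product of copies of $\bL_1(\calL^n)$, of $\bL_1(\calH^{n-1})$ and of the space of signed measures. As in \cite{FS}, extend $T$ by the Hahn--Banach theorem. Then apply (1) and (2).
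\end{proof}

\section{A Necessary Condition}

\begin{Empty}
Let $\Omega=2^{\N\times\N}$, and let $\lambda$ and $\gamma$ be the fair coin tossing measures on $\Omega$ and on $2^\N$. Each $b\in\N^\N$ defines a projection
\[
g_b:\Omega\to2^\N\,,\qquad g_b(t)(j)=t(j,b(j))\,.
\]
For $y\in2^\N$, let $\lambda_{b,y}$ be the product measure under which $t(j,b(j))=y(j)$ for all $j$, the other coordinates remaining fair. It is carried by $g_b^{-1}\{y\}$, and $\lambda=\int\lambda_{b,y}\,d\gamma(y)$.
\end{Empty}

The counting of exceptional coordinates in the next proof is modeled on \cite[Section 2]{BS}. What we need is a lower bound on the measure of every fiber.

\begin{Lemma}
\label{evasion}
There is $\calW\subset\N^\N$, of cardinal at most $\cov(\calM)$, with the following property. For every compact $F\subset\Omega$ with $\lambda(F)\geq3/4$ there is $b\in\calW$ such that $\lambda_{b,y}(F)\geq1/4$ for all $y\in2^\N$.
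\end{Lemma}

\begin{proof}
Put $l_j=2^j4^{j+2}$ and $J=\{(s,i):s\in\N^j,\ i<l_j,\ j\in\N\}$. Let $\calE\subset\N^J$ be as in \ref{cardinals}, and fix bijections $\beta_j:\N^{l_j}\to\N$. For $a\in\calE$ define $b_a\in\N^\N$ recursively by
\[
b_a(j)=\beta_j\big((a(b_a|j,i))_{i<l_j}\big)\,.
\]
We show that $\calW=\{b_a:a\in\calE\}$ has the required property. Let $F$ be given.

For $s\in\N^j$ and $u\in2^j$, let $\lambda_{s,u}$ be $\lambda$ conditioned on $t(i,s(i))=u(i)$ for all $i<j$. Call $m\in\N$ {\it bad for $s$} if
\[
|\lambda_{sm,uv}(F)-\lambda_{s,u}(F)|>2^{-j-2}\quad\text{for some }u\in2^j,\ v\in\{0,1\}\,.
\]
The functions $r_m(t)=(-1)^{t(j,m)}$ are orthonormal in $\bL_2(\lambda_{s,u})$, and $\lambda_{sm,uv}=(1+(-1)^vr_m)\lambda_{s,u}$. The left hand side above therefore equals $|\int_Fr_m\,d\lambda_{s,u}|$. By Bessel's inequality each $u$ accounts for at most $4^{j+2}$ bad values. So there is a list $(m_{s,i})_{i<l_j}$ containing all the values that are bad for $s$.

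Let $h(s,i)$ be the $i$th coordinate of $\beta_j^{-1}(m_{s,i})$. Choose $a\in\calE$ differing from $h$ everywhere, and put $b=b_a$. For $s=b|j$ and each $i<l_j$, the tuples $\beta_j^{-1}(b(j))$ and $\beta_j^{-1}(m_{s,i})$ differ in their $i$th coordinate. Thus $b(j)$ is never bad for $b|j$. For all $y$ and $j$ it follows that
\[
\lambda_{b|j,y|j}(F)\geq\tfrac34-\sum_{i<j}2^{-i-2}\geq\tfrac14\,.
\]
These measures converge weakly to $\lambda_{b,y}$ and $F$ is closed, so $\lambda_{b,y}(F)\geq1/4$.
\end{proof}

\begin{Theorem}
\label{necessary}
If $\calF$ is separated then
\[
\cov(s_0)\leq\cov(\calM)\qquad\text{and}\qquad\min\{\frb,\cov(\calN)\}\leq\cov(\calM)\,.
\]
\end{Theorem}

\begin{proof}
Identify $\Omega$, by a homeomorphism, with a symmetric Cantor subset of $[0,1]$ of length $1/2$, in such a way that $\lambda=2\calL^1\hel\Omega$. Let $\mu\mapsto B_\mu$ separate $\calF$. For $c\in\R$ the measure $\mu_c=\lambda\otimes\delta_c$ belongs to $\calF$. Choose a compact $F_c\subset\Omega$ with $\lambda(F_c)\geq3/4$ and $F_c\times\{c\}\subset B_{\mu_c}$. For $b\in\calW$ put
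\[
C_b=\{c\in\R:\lambda_{b,y}(F_c)>0\text{ for all }y\in2^\N\}\,.
\]
By \ref{evasion} these sets cover $\R$.

Let $\delta_b(j)\in(0,1]$ be the distance between the two compact sets on which $g_b(t)(j)$ equals $0$ and $1$ respectively. Call a continuous injection $q:2^\N\to\R$ {\it $b$-thin} if, for all large $j$ and all $u\in2^j$, the set $q([u])$ has diameter at most $\delta_b(j)^j$. We claim that
\begin{equation}
\label{eq.thin}
q^{-1}(C_b)\text{ is $\gamma$ null whenever $q$ is $b$-thin.}
\end{equation}

Put $f=q\circ g_b$. If $g_b(t)$ and $g_b(t')$ first differ at $j$, then $|t-t'|\geq\delta_b(j)$. For large $j$ this gives $|f(t)-f(t')|\leq|t-t'|^j$, while for bounded $j$ the distance $|t-t'|$ is bounded below. Hence $f$ is flat. By \ref{classical}(3), the image $\nu$ of $\lambda$ under $t\mapsto(t,f(t))$ belongs to $\calF$. The level sets of $f$ are $\lambda$ null, so $\nu\perp\mu_c$ for every $c$.

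The Borel set $D=\{t\in\Omega:(t,f(t))\in B_\nu\}$ carries $\lambda$. Therefore $\lambda_{b,y}(D)=1$ for $\gamma$ almost every $y$. Fix such a $y$ and suppose that $c=q(y)\in C_b$. Then $F_c\cap D\cap g_b^{-1}\{y\}$ has positive $\lambda_{b,y}$ measure. Any $t$ in this set satisfies $f(t)=c$, so $(t,c)\in B_{\mu_c}\cap B_\nu$. This contradicts separation and proves \eqref{eq.thin}.

Every nonempty perfect set contains the range of a $b$-thin map $q$, by the usual Cantor scheme. By \eqref{eq.thin} there is an uncountable compact $L\subset2^\N$ disjoint from $q^{-1}(C_b)$. Then $q(L)$ contains a nonempty perfect set disjoint from $C_b$. Thus each $C_b$ is Marczewski null, which proves the first inequality.

Finally suppose that $\cov(\calM)<\frb$. A single sequence then eventually dominates $1/\delta_b$ for all $b\in\calW$, so a single map $q$ is $b$-thin for all $b\in\calW$. The null sets $q^{-1}(C_b)$ cover $2^\N$, whence $\cov(\calN)\leq\cov(\calM)$.
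\end{proof}

\begin{Theorem}
\label{thm.C}
Assume that $\cov(s_0)=\cac$, or that $\frb=\cov(\calN)=\cac$. For any $0<k<n$ the following are equivalent.
\begin{enumerate}
\item $\cov(\calM)=\cac$.
\item Every Borel regular outer measure on a Polish space is semilocalizable.
\item $\calH^d_X$ is semilocalizable and not $\sigma$-finite, for some complete separable metric space $X$ and some $d>0$.
\item $(\mathsf{FS}_n)$.
\item $(\mathsf S_n)$.
\item $(\mathsf A_{k,n})$.
\end{enumerate}
Without the initial assumption, {\rm(1)} implies all the other statements, and each of these implies the inequalities of \ref{necessary}.
\end{Theorem}

\begin{proof}
By \ref{sufficient}, (1) implies (2) and (4). Clearly (2) implies (3), and (3) implies (5) by \ref{thm.B}. The Hahn--Banach theorem shows that (4) implies (5). By \ref{thm.B}, both (5) and (6) are equivalent to $\calF$ being separated, which implies the inequalities of \ref{necessary}. Under either initial assumption these inequalities give (1).
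\end{proof}

\section{Concluding Remarks and Open Questions}

\begin{Empty}
In the Cohen model $\cov(\calM)=\cac=\aleph_2$, so all the statements of \ref{thm.C} hold although Martin's Axiom fails. In the Sacks model $\cov(\calM)=\aleph_1$ and $\cov(s_0)=\cac=\aleph_2$, by a theorem of {\sc H. Judah}, {\sc A.W. Miller} and {\sc S. Shelah} \cite{JMS}. There all of them fail.

As a by-product, a Hausdorff measure on a complete separable metric space is undecidably semilocalizable exactly when it is not $\sigma$-finite. This settles (Q3), (Q4) and (Q6) of \cite[Section 11]{DEP}. For (Q4), note that the natural measure on the set described there is dilute, so it vanishes on every set of finite length.
\end{Empty}

\begin{Proposition}
\label{optimal}
It is consistent that $\frb=\non(\calN)=\cac$ and that all the statements of \ref{thm.C} fail. Among the ten cardinals $\mathfrak x$ of Cicho\'n's diagram, those for which $\mathfrak x=\cac$ implies the semilocalizability of $\calH^1_{\R^2}$ are exactly $\add(\calN)$, $\add(\calM)$ and $\cov(\calM)$.
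\end{Proposition}

\begin{proof}
Over a model of $\mathsf{GCH}$, perform a countable support iteration of length $\omega_2$, using Sacks forcing at limit stages and Mathias forcing at the other stages. Let $V_\alpha$ be the intermediate models. We refer to \cite[Chapters 6 and 7]{BJ} for the following standard facts. In the extension $\cac=\aleph_2$. The iteration has the Laver property, so it adds no Cohen real and $\cov(\calM)=\aleph_1$. Each Mathias real dominates the earlier reals and makes them a null set, so $\frb=\non(\calN)=\aleph_2$.

The argument of \cite{JMS} shows that $\cov(s_0)=\aleph_2$. Let $C_\xi\subset2^\N$, $\xi<\omega_1$, be Marczewski null. For each perfect tree $S$ choose a perfect subtree $h(\xi,S)$ with no branch in $C_\xi$. By the usual reflection argument there is $\alpha<\omega_2$ of cofinality $\omega_1$ such that the restriction of $h$ to $V_\alpha$ belongs to $V_\alpha$. For each $\xi$, the Sacks real added at stage $\alpha$ is then a branch of some $h(\xi,S)$, by density. It therefore avoids every $C_\xi$. Now \ref{thm.C} gives the first assertion.

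The three cardinals listed are at most $\cov(\calM)$, so \ref{sufficient} applies to them. In the model just described, all the remaining ones equal $\cac$, except possibly $\cov(\calN)$. That cardinal is ruled out by the random model, where $\non(\calN)<\cov(\calN)=\cac$ and \cite[8.3]{DEP} applies.
\end{proof}

When $\non(\calN)=\cac$, a well-ordering of $\R$ of type $\cac$ is a subset of the plane with conull vertical sections and null horizontal sections. In the model above, then, vertical lines can be separated from horizontal ones, although smooth curves cannot be separated from each other.

\begin{Empty}
\label{side}
The initial assumption of \ref{thm.C} cannot simply be dropped. Start from $\cac=\aleph_2$ and add $\omega_1$ Hechler reals by a finite support iteration. These reals form a dominating family, so $\cov(\calM)=\aleph_1<\cac$. Yet (2) of \ref{thm.C} holds in the extension, for the following reason.

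Embed $X$ in the Hilbert cube and consider the proof of \ref{sufficient}(1). Each pair $(K_\alpha,\mu_\alpha)$ is coded in an intermediate model $V_{\xi(\alpha)}$, with $\xi(\alpha)<\omega_1$. Fix $\alpha$ and consider the sets $K=K_\alpha\cap K_\beta$ with $\beta\neq\alpha$ and $\xi(\beta)\leq\xi(\alpha)$. The sequences $h_K$ of \ref{miller}, formed with respect to $\mu_\alpha$, all belong to $V_{\xi(\alpha)}$. The iteration adds a Cohen real over that model, and this real agrees infinitely often with each $h_K$. So one $\mu_\alpha$ null Borel set $N_\alpha$ contains all these sets $K$. Once more the $K_\alpha\setminus N_\alpha$ are disjoint carriers.
\end{Empty}

\begin{Empty}
In \ref{thm.A} the space $X$ is arbitrary, but the doubling property of $Y$ is used to compare $\calH^p_Y$ with a weight on a tree.
\begin{enumerate}
\item[(P1)] {\it Does the semilocalizability of $\calH^1_{\R^2}$ imply, in $\ZFC$, that of the Hausdorff measures on a separable Hilbert space? Does it imply that of all Borel regular outer measures on Polish spaces?}
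\end{enumerate}
Theorems \ref{thm.A} and \ref{thm.B} reduce the Euclidean problems to two statements, one of which implies the other.
\begin{enumerate}
\item[(P2)] {\it Is it consistent that $(\mathsf S_2)$ holds while $\calH^1_{\R^2}$ is not semilocalizable?}
\end{enumerate}
By \ref{thm.C}, a model distinguishing any two of these statements must satisfy $\cov(s_0)<\cac$. Our last question asks whether $\frb$ can be removed from \ref{necessary}.
\begin{enumerate}
\item[(P3)] {\it Does $(\mathsf S_2)$ imply $\cov(\calN)\leq\cov(\calM)$?}
\end{enumerate}
\end{Empty}

\end{document}
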